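\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Uniform estimates for the HFB system]{A short proof of the uniform in $N$
estimates for the bosonic Hartree--Fock--Bogoliubov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillakis and Machedon proved local in time estimates, uniform in $N$, for the
bosonic Hartree--Fock--Bogoliubov system with interaction
$N^{3\beta}v(N^\beta x)$, $\beta<1$. We give a short proof. We exhibit one
Fourier-weighted $L^2$ space in which the singular pair potential is a small
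perturbation, and which controls all the required norms of the pair function.
The smallness follows from the Cauchy--Schwarz inequality and three elementary
integrals. The proof applies to every Schwartz function $v$ and to a larger
range of Sobolev exponents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $v$ be a Schwartz function on $\R^3$. Put $v_N(x)=N^{3\beta}v(N^\beta x)$,
$D_t=\frac1i\partial_t$ and $H_0=-\Delta_x-\Delta_y$. The system for
$\phi(t,x)$, $\Lambda(t,x,y)$, $\Gamma(t,x,y)$ studied in \cite{GM} is
\begin{equation}\label{hfb}
\begin{aligned}
(D_t-\Delta_x)\phi&=F_\phi,\\
\big(D_t+H_0+\tfrac1N v_N(x-y)\big)\Lambda&=F_\Lambda,\\
(D_t-\Delta_x+\Delta_y)\bar\Gamma&=F_\Gamma,
\end{aligned}
\end{equation}
where, with $v_N^\pm=v_N(x-z)\pm v_N(y-z)$ and $t$ suppressed,
\begin{align*}
F_\phi&=-\int v_N(x-z)\big[\Gamma(z,z)\phi(x)+\Gamma(z,x)\phi(z)
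 +\Lambda(x,z)\bar\phi(z)-2|\phi(z)|^2\phi(x)\big]dz,\\
F_\Lambda&=-\int v_N^+\big[\Gamma(z,z)\Lambda(x,y)+\Lambda(x,z)\Gamma(z,y)
 +\bar\Gamma(x,z)\Lambda(z,y)-2|\phi(z)|^2\phi(x)\phi(y)\big]dz,\\
F_\Gamma&=-\int v_N^-\big[\bar\Gamma(z,z)\bar\Gamma(x,y)
 +\Lambda(x,z)\bar\Lambda(z,y)+\bar\Gamma(x,z)\bar\Gamma(z,y)
 -2|\phi(z)|^2\phi(x)\bar\phi(y)\big]dz.
\end{align*}

Fix $\alpha>\frac12$ and let $A=\jb{\nabla_x}^\alpha\jb{\nabla_y}^\alpha$.
The \emph{traces} of $u(t,x,y)$ are the functions $u^w(t,x)=u(t,x,x+w)$,
$w\in\R^3$. Write
\begin{gather*}
\|g\|_{\cH}=\|Ag\|_{L^2(\R^6)},\qquad
\|f\|_Y=\big\|\jb\nabla^{\alpha-\frac12}|\nabla|^{\frac12}f\big\|_{L^2(\R^3)}
\le\|f\|_{H^\alpha},\\
\|U\|_{\cS}=\|U\|_{L^\infty_tL^2_{x,y}}+\|U\|_{L^2_tL^6_xL^2_y}
+\|U\|_{L^2_tL^6_yL^2_x}.
\end{gather*}
With $c=\one_{[0,T]}(t)$, the norms of \cite{GM} are
\begin{align*}
N_T(\Lambda)&=\|cA\Lambda\|_{\cS}+\sup_w\|c\Lambda^w\|_{L^2_tH^\alpha}
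 +\sup_w\big\||\partial_t|^{\frac14}(c\Lambda^w)\big\|_{L^2_{t,x}},\\
\dot N_T(\Gamma)&=\|cA\Gamma\|_{\cS}+\sup_w\|c\Gamma^w\|_{L^2_tY},\\
N_T(\phi)&=\|c\jb\nabla^\alpha\phi\|_{L^\infty_tL^2_x}
 +\|c\jb\nabla^\alpha\phi\|_{L^2_tL^6_x}.
\end{align*}
Equations are understood in Duhamel form, with solutions in $C([0,T];L^2)$.
Traces are taken to be continuous in $w$ as distributions. Trace estimates are
proved for Schwartz functions and extend by density. Implicit constants never
depend on $N$, $T$, $w$ or the solution.

\begin{theorem}\label{main}
Let $v$ be any Schwartz function, let $\alpha>\frac12$, and suppose that
\[
\beta\kappa_0<1,\qquad\text{where}\quad
\kappa_0=\max\big(\alpha+\tfrac12,\;2\alpha-\tfrac12\big).
\]
There are $N_0$ and $\epsilon>0$ such that, for $N\ge N_0$ and $0<T\le1$, every
solution of \eqref{hfb} satisfies
\begin{align*}
N_T(\Lambda)&\lesssim\|\Lambda(0)\|_{\cH}
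 +T^\epsilon\big(N_T(\Lambda)\dot N_T(\Gamma)+N_T(\phi)^4\big),\\
\dot N_T(\Gamma)&\lesssim\|\Gamma(0)\|_{\cH}
 +T^\epsilon\big(N_T(\Lambda)^2+\dot N_T(\Gamma)^2+N_T(\phi)^4\big),\\
N_T(\phi)&\lesssim\|\phi(0)\|_{H^\alpha}
 +T^\epsilon\big(N_T(\Lambda)+\dot N_T(\Gamma)+N_T(\phi)^2\big)N_T(\phi).
\end{align*}
\end{theorem}

The main theorem of Grillakis and Machedon \cite[Theorem 3.3]{GM} has the same
conclusion. It assumes that $2\alpha\beta<1$, and that $\hat v$ is supported in
the unit ball and has a Schwartz majorant. Since $\kappa_0<2\alpha$,
Theorem~\ref{main} contains it.

\subsection{Previous proofs}
The difficulty is the potential $\frac1Nv_N(x-y)$. After $A$ is applied, it is
almost as singular as $\delta(x-y)$. For $\beta<\frac23$ it is a perturbation in
the usual Bourgain space \cite{GM17}.

To reach $\beta<1$, the proof in \cite[\S\S4--9]{GM} splits frequencies at a
scale $N^{\beta'}$ and uses an auxiliary norm with many terms. An estimate for
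the high frequencies is iterated on the order of $\log N$ times. At low
frequencies the potential is written as a superposition of delta functions, and
the solution is split into three more pieces. The quarter time derivative needs
a separate inhomogeneous estimate, and a second norm on the nonlinearity.

Two later papers prove global in time variants of the linear estimate. Chong,
Dong, Grillakis, Machedon and Zhao \cite{CDGMZ} treat all Schwartz $v$, with
$\beta<1$ and $\alpha$ sufficiently close to $\frac12$. Huang \cite{H} treats the
endpoint $\beta=1$, $\alpha=\frac12$ for small $v$. Both proofs rest on the
double endpoint Strichartz estimates in mixed coordinates of \cite{CGMZ}, and on
Littlewood--Paley square function estimates in rotated coordinates. We do not
reprove these global or endpoint results.

\subsection{What is new}
We multiply the Bourgain weight by one explicit factor, independent of $N$; see
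\eqref{mu}. In the resulting space $Z$ the whole potential is a small
perturbation (Lemma~\ref{small}), and the norm of $Z$ controls $N_T$
(Lemma~\ref{embed}). The linear problem is then solved by one Neumann series.
There is no $N$-dependent splitting, no iteration over scales, and no Strichartz
or square function estimate in the variables $x\pm y$. The nonlinearity is
estimated only in $L^1_t\cH$ and $L^1_tH^\alpha$. The argument gives the larger
range of $\alpha$ at no extra cost. It also gives the main linear estimate
\cite[Theorem 3.8]{GM} without its $X^{-1/4-}$ term (Theorem~\ref{linear}).

Several ideas are borrowed. From \cite{GM} we take the truncated Duhamel kernel
and the scheme of the nonlinear estimates. We also take from there the
observation that, away from the paraboloid, regularity in $t$ and $x+y$ can
replace dispersion. Lemma~\ref{gamma} is known (see \cite{GM17,CHP}); we include
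its short proof, by the method of \cite{KM}.

\subsection{Standard facts}
Besides the inequalities of Sobolev and Khintchine, we use the following three
facts.

\smallskip\noindent
(a) \emph{The Strichartz estimate}
$\|e^{it\Delta}f\|_{L^2_tL^6(\R^3)}\lesssim\|f\|_2$ \cite{KT}. The operator
$e^{\pm it\Delta_y}$ preserves the $L^2_y$ norm, and
$\|\cdot\|_{L^2_tL^6_xL^2_y}\le\|\cdot\|_{L^2_yL^2_tL^6_x}$ by Minkowski's
inequality. The same holds with $x$ and $y$ exchanged. Hence
\begin{equation}\label{str}
\|e^{it(\Delta_x\pm\Delta_y)}g\|_{\cS}\lesssim\|g\|_2 .
\end{equation}

\noindent
(b) \emph{The Kato--Ponce inequality} \cite[Theorem 1]{GO}: if $2<q,r<\infty$
and $\frac1q+\frac1r=\frac12$, then
\begin{equation}\label{kp}
\||\nabla|^\alpha(fg)\|_2\lesssim
\||\nabla|^\alpha f\|_2\|g\|_\infty+\|f\|_r\||\nabla|^\alpha g\|_q .
\end{equation}

\noindent
(c) \emph{Hardy's inequality}
$\int|t|^{-1/2}|f|^2dt\lesssim\||\partial_t|^{1/4}f\|_2^2$ for $f\in H^{1/4}(\R)$
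\cite{He}. The right side is a constant multiple of
$\iint|f(t)-f(s)|^2|t-s|^{-3/2}\,ds\,dt$. Multiplying $f$ by $\one_{(0,\infty)}$
increases this double integral by at most $4\int_0^\infty t^{-1/2}|f|^2dt$. An
interval is an intersection of two half-lines. So, uniformly over intervals $I$,
\begin{equation}\label{cut}
\||\partial_t|^{\frac14}(\one_If)\|_2\lesssim\||\partial_t|^{\frac14}f\|_2 .
\end{equation}

\section{The space $Z$}

Let $(\tau,\xi,\eta)$ be the variables dual to $(t,x,y)$. Put
\begin{gather*}
P=\xi+\eta,\qquad \zeta=\tfrac12(\xi-\eta),\qquad
\sigma=\tau+|\xi|^2+|\eta|^2=\tau+\tfrac12|P|^2+2|\zeta|^2,\\
h=\max(\jb\xi,\jb\eta),\qquad \ell=\min(\jb\xi,\jb\eta),\qquad
\lambda=(1+|\tau|+|P|^2)^{1/2}.
\end{gather*}
The symbols of $D_t+H_0$ and $A$ are $\sigma$ and $(h\ell)^\alpha$.
Multiplication by a function of $x-y$ is a convolution in $\zeta$ at fixed
$(\tau,P)$, so it commutes with $\lambda$.

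We have $h^2\le\lambda^2+|\sigma|$ and $\lambda^2\le6h^2+|\sigma|$. Therefore
\begin{equation}\label{ell}
\jb\sigma\gtrsim\max(h,\lambda)^2\qquad
\text{if } h>3\lambda\text{ or }\lambda>3h .
\end{equation}

Fix $\kappa>\kappa_0$. Let $a=\min(\alpha,1)$, so that
$\kappa_0=2\alpha-a+\frac12$. Fix any $b\in(\frac12,1)$ with
$\kappa_0+2b-1<\kappa$. The Bourgain norm is
$\|u\|_{X^s}=\|\jb\sigma^s\hat u\|_2$. We define
\begin{equation}\label{mu}
\|u\|_Z=\|\mu\hat u\|_2,\qquad
\mu=(h\ell)^\alpha\jb\sigma^b\min(1,\lambda/h)^a .
\end{equation}
Clearly $\|u\|_Z\le\|Au\|_{X^b}$. The last factor in $\mu$ discounts the waves
with $h\gg\lambda$, which the potential creates from low frequencies. Without it
(that is, with $a=0$), the proof of Lemma~\ref{small} would need
$\kappa>2\alpha+\frac12$. This is the old restriction $\beta<\frac23$.

One function governs both the potential and the traces:
\begin{equation}\label{theta}
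\Theta=\frac{\lambda^ah^{\alpha-a}}{\mu}
=\frac{\max(1,\lambda/h)^a}{\ell^\alpha\jb\sigma^b}.
\end{equation}

\begin{lemma}\label{ints}
Uniformly in $(\tau,P)$ and in balls $B\subset\R^3$ of radius $R\ge1$,
\[
\int_B\jb\sigma^{-2b}d\zeta\lesssim R,\qquad
\int_B\jb\sigma^{2b-2}d\zeta\lesssim R^{4b-1},\qquad
\int_{\R^3}\Theta^2\,d\zeta\lesssim1 .
\]
\end{lemma}

\begin{proof}
The sphere $|\zeta|=r$ meets $B$ in a set of area
$\lesssim\min(r,R)^2\le rR$, and $d\sigma=4r\,dr$. So each set
$\{\zeta\in B: j\le\sigma<j+1\}$, $j\in\mathbb Z$, has measure $\lesssim R$.
Summing over $j$ gives the first bound.

In the same way, the region $|\sigma|\le R^2$ contributes
$\lesssim R\,(R^2)^{2b-1}$ to the second integral. The rest of $B$ contributes
$\lesssim R^3(R^2)^{2b-2}$. Both quantities equal $R^{4b-1}$.

For the third bound, first take $\lambda\le3h$. There
$\Theta\lesssim\ell^{-\alpha}\jb\sigma^{-b}$. The set $\{R/2\le\ell<R\}$ lies in
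the two balls $|\zeta\pm P/2|\le R$, so by the first bound it contributes
$\lesssim R^{1-2\alpha}$. This is summable over $R=2,4,8,\dots$. Where
$\lambda>3h$, \eqref{ell} gives $\jb\sigma^b\gtrsim\lambda$. Since $a\le1$, we get
$\Theta\lesssim\ell^{-\alpha}h^{-1}\le\ell^{-\alpha-1}$. This is uniformly square
integrable because $2\alpha+2>3$.
\end{proof}

For a Schwartz function $V$ on $\R^3$ put
$[V]=\sup_k\jb k^\kappa|\hat V(k)|$. We also write $V$ for multiplication by
$V(x-y)$. Define the truncated Duhamel operator
\[
\cD G(t)=i\int_{t-2}^te^{-i(t-s)H_0}G(s)\,ds .
\]
It is the Fourier multiplier with symbol
$(1-e^{-2i\sigma})/\sigma=O(\jb\sigma^{-1})$.

\begin{lemma}\label{small}
$\|\cD Vu\|_Z\lesssim[V]\,\|u\|_Z$.
\end{lemma}

\begin{proof}
Fix $(\tau,P)$, and let primes denote values at $\zeta'$. We have
\[
|\hat V(k)|\lesssim[V]\sum_{R=1,2,4,\dots}R^{-\kappa}\one_{|k|\le R},
\qquad \kappa>\kappa_0+2b-1 .
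\]
So it suffices to show that the operator on $L^2(\R^3)$ with kernel
\[
K_R(\zeta,\zeta')=\one_{|\zeta-\zeta'|\le R}\,\frac{\mu}{\jb\sigma\,\mu'}
\]
has norm $\lesssim R^{\kappa_0+2b-1}$, uniformly in $(\tau,P)$.

Write $\mu=\jb\sigma^b\ell^\alpha h^{\alpha-a}\min(h,\lambda)^a$. If
$|\zeta-\zeta'|\le R$, then $\ell\le\ell'+R$ and $h\le h'+R$. There are two cases.
\begin{itemize}
\item If $\ell'\ge R$, then $\ell\le2\ell'$ and $h\le2h'$. Hence
$\mu\lesssim\jb\sigma^b\jb{\sigma'}^{-b}\mu'$.
\item If $\ell'<R$, then $\ell\le2R$ and $h\le2Rh'$. Hence, by \eqref{theta},
\[
\mu\lesssim\jb\sigma^bR^{2\alpha-a}(h')^{\alpha-a}\lambda^a
=\jb\sigma^bR^{2\alpha-a}\Theta'\mu'.
\]
\end{itemize}
Thus $K_R\lesssim\one_{|\zeta-\zeta'|\le R}\,f(\zeta)g(\zeta')$, where
\[
f=\jb\sigma^{b-1},\qquad g=\jb\sigma^{-b}+R^{2\alpha-a}\Theta .
\]
By Lemma~\ref{ints}, on every ball $B$ of radius $R$,
\[
\|f\|_{L^2(B)}\lesssim R^{2b-\frac12},\qquad
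\|g\|_{L^2(B)}\lesssim R^{\frac12}+R^{2\alpha-a}\lesssim R^{2\alpha-a}.
\]
The Cauchy--Schwarz inequality gives
\[
|K_R\psi(\zeta)|^2\lesssim R^{2(2\alpha-a)}f(\zeta)^2
\int_{|\zeta'-\zeta|\le R}|\psi(\zeta')|^2d\zeta' .
\]
Integrating in $\zeta$, we obtain
$\|K_R\|\lesssim R^{2\alpha-a+2b-\frac12}=R^{\kappa_0+2b-1}$.
\end{proof}

\begin{lemma}\label{embed}
We have $Z\subset C(\R;\cH)$, and $\|Au\|_{\cS}+N_T(u)\lesssim\|u\|_Z$.
\end{lemma}

\begin{proof}
Write $Au=U_1+U_2$, where $\hat U_1$ is supported in $\{h\le3\lambda\}$ and
$\hat U_2$ in $\{h>3\lambda\}$.

By \eqref{mu}, $\|U_1\|_{X^b}\lesssim\|u\|_Z$. Put
$\hat g_\theta(\xi,\eta)=\hat U_1(\theta-|\xi|^2-|\eta|^2,\xi,\eta)$. Then
\[
U_1(t)=\frac1{2\pi}\int e^{it\theta}e^{-itH_0}g_\theta\,d\theta,\qquad
\int\|g_\theta\|_2\,d\theta\lesssim\|U_1\|_{X^b},
\]
because $b>\frac12$. So $U_1\in C(\R;L^2)$, and \eqref{str} gives
$\|U_1\|_{\cS}\lesssim\|u\|_Z$.

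Where $h>3\lambda$, \eqref{ell} and $a\le2b$ give
\[
(h\ell)^{-\alpha}\mu\gtrsim h^{2b}(\lambda/h)^a\ge\lambda^{2b}
\ge\max(\jb\tau^b,|P|).
\]
Hence $\|U_2\|_{H^b_tL^2_{x,y}}+\|(\nabla_x+\nabla_y)U_2\|_2\lesssim\|u\|_Z$.
By Sobolev embedding in $t$, the first term controls the $L^\infty_tL^2_{x,y}$
norm and gives continuity. By Minkowski's inequality and Sobolev embedding in
$x$,
\[
\|U_2\|_{L^2_tL^6_xL^2_y}=\|U_2^w\|_{L^2_tL^6_xL^2_w}
\le\|U_2^w\|_{L^2_{t,w}L^6_x}\lesssim\|(\nabla_x+\nabla_y)U_2\|_2 .
\]
The same holds with $x$ and $y$ exchanged. Thus $\|Au\|_{\cS}\lesssim\|u\|_Z$.

For the traces, note that
$|\widehat{u^w}(\tau,P)|\lesssim\int|\hat u|\,d\zeta$. Since
$\jb P\lesssim\min(h,\lambda)$ and $\frac12\le a\le\alpha$,
\[
\jb P^\alpha+|\tau|^{\frac14}\lesssim\lambda^ah^{\alpha-a}=\Theta\mu .
\]
By Cauchy--Schwarz and Lemma~\ref{ints},
\[
\big(\jb P^\alpha+|\tau|^{\frac14}\big)|\widehat{u^w}(\tau,P)|
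\lesssim\int\Theta\mu|\hat u|\,d\zeta\lesssim\|\mu\hat u\|_{L^2_\zeta}.
\]
Take the $L^2$ norm in $(\tau,P)$, and use \eqref{cut} to insert the cutoff $c$.
\end{proof}

\section{The linear equations}

\begin{theorem}\label{linear}
There is $\delta=\delta(\alpha,\kappa,b)>0$ with the following property. If
$[V]\le\delta$, $0<T\le1$, and $(D_t+H_0+V)\Lambda=F$ on $[0,T]$, then
\[
N_T(\Lambda)\lesssim\|\Lambda(0)\|_{\cH}
+\min\big(\|A(cF)\|_{X^{b-1}},\ \|cF\|_{L^1_t\cH}\big).
\]
\end{theorem}

\begin{proof}
Fix $\chi\in C_c^\infty((-1,2))$ equal to $1$ on $[0,1]$, and put
$Eg=\chi(t)e^{-itH_0}g$. Since $\widehat{Eg}=\hat\chi(\sigma)\hat g$, we have
$\|Eg\|_Z\le\|AEg\|_{X^b}\lesssim\|g\|_{\cH}$. Likewise
$\|\cD(cF)\|_Z\lesssim\|A(cF)\|_{X^{b-1}}$. By Lemmas~\ref{small}
and~\ref{embed}, the operator
\[
Qu=\cD Vu-E\big[(\cD Vu)(0)\big]
\]
has norm at most $\frac12$ on $Z$ if $\delta$ is small. If
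$A(cF)\in X^{b-1}$, define
\[
u=\sum_{n\ge0}(-Q)^n\big(E\Lambda(0)+\cD(cF)\big),\qquad
\|u\|_Z\lesssim\|\Lambda(0)\|_{\cH}+\|A(cF)\|_{X^{b-1}} .
\]
Every term of the series vanishes for $t<-1$. So for $0\le t\le T$ the identity
$u=E\Lambda(0)+\cD(cF)-Qu$ reads
\[
u(t)=e^{-itH_0}\Lambda(0)+i\int_0^te^{-i(t-s)H_0}(F-Vu)(s)\,ds .
\]
Since $V$ is bounded, this equation has only one solution in $C([0,T];L^2)$.
Hence $u=\Lambda$ on $[0,T]$, and Lemma~\ref{embed} gives the first bound.

In particular, the group $W(t)=e^{-it(H_0+V)}$ satisfies
$N_T(W(\cdot)g)\lesssim\|g\|_{\cH}$ for every $T\le1$. Duhamel's formula says that
\begin{equation}\label{duh}
c(t)\Lambda(t)=c(t)W(t)\Lambda(0)
+i\int_0^T\one_{[0,T-s]}(t-s)\,W(t-s)F(s)\,ds .
\end{equation}
Now $N_T(\Lambda)$ is a norm of $c\Lambda$, and this norm is invariant under
translations in $t$. The integrand therefore has norm
$N_{T-s}(W(\cdot)F(s))\lesssim\|F(s)\|_{\cH}$. Minkowski's inequality gives the
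second bound.
\end{proof}

\begin{lemma}\label{gamma}
If $(D_t-\Delta_x+\Delta_y)\bar\Gamma=F$ and $(D_t-\Delta)\phi=f$ on $[0,T]$, then
\[
\dot N_T(\Gamma)\lesssim\|\Gamma(0)\|_{\cH}+\|cF\|_{L^1_t\cH},\qquad
N_T(\phi)\lesssim\|\phi(0)\|_{H^\alpha}+\|cf\|_{L^1_tH^\alpha}.
\]
\end{lemma}

\begin{proof}
As in \eqref{duh}, we may assume that $F=0$ and $f=0$. The norms are invariant
under conjugation. By fact (a), it remains to prove
$\|u^w\|_{L^2_tY}\lesssim\|g\|_{\cH}$ for $u=e^{it(\Delta_x-\Delta_y)}g$.

Up to a constant, the Fourier transform of $u^w$ in $x$ is
\[
I(t,P)=\int e^{-2itP\cdot\zeta}e^{iw\cdot\eta}\hat g\,d\zeta .
\]
For $P\ne0$ write $\zeta=rP/|P|+\zeta^\perp$ with $\zeta^\perp\perp P$.
Plancherel's theorem in $t$, followed by Cauchy--Schwarz in $\zeta^\perp$, gives
\[
\int|I|^2dt\lesssim\frac1{|P|}\int\Big(\int|\hat g|\,d\zeta^\perp\Big)^2dr
\le\frac1{|P|}\Big(\sup_r\int\frac{d\zeta^\perp}{(h\ell)^{2\alpha}}\Big)
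\int(h\ell)^{2\alpha}|\hat g|^2d\zeta .
\]
We have $(h\ell)^{2\alpha}\gtrsim\jb P^{2\alpha-1}\ell^{2\alpha+1}$. Since
$2\alpha+1>2$, the integrals of $\ell^{-2\alpha-1}$ over planes are uniformly
bounded. So the supremum is $\lesssim\jb P^{1-2\alpha}$. Multiply by
$|P|\jb P^{2\alpha-1}$ and integrate in $P$.
\end{proof}

\section{The nonlinear terms}

Fix $q\in(2,6)$ with $\alpha q>3$. Define $p\in(2,\infty)$ by
$\frac2p+\frac3q=\frac32$, and put $\epsilon=\frac12-\frac1p>0$.

\begin{lemma}\label{prod}
For functions $f,g$ on $\R^3$ and $G$ on $\R^6$,
\[
\|fg\|_{H^\alpha}\lesssim\|f\|_Y\|\jb\nabla^\alpha g\|_q,\qquad
\|f(x)G(x,y)\|_{\cH}\lesssim\|f\|_Y\|AG\|_{L^q_xL^2_y}.
\]
\end{lemma}

\begin{proof}
Let $\frac1r=\frac12-\frac1q$. Since $\frac12<\frac3q<\min(\alpha,\frac32)$,
Sobolev embedding gives
\[
\|f\|_r\lesssim\||\nabla|^{3/q}f\|_2\le\|f\|_Y,\qquad
\|g\|_\infty\lesssim\|\jb\nabla^\alpha g\|_q .
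\]
The first bound now follows from \eqref{kp} and $\|fg\|_2\le\|f\|_r\|g\|_q$.

Thus $L=\jb\nabla^\alpha f\jb\nabla^{-\alpha}$ maps $L^q$ to $L^2$ with
$\|L\|\lesssim\|f\|_Y$. The second bound is the standard vector-valued extension
of this, due to Marcinkiewicz and Zygmund. Indeed, by density we may take $AG$ to
be a finite sum $\sum g_j(x)e_j(y)$ with $e_j$ orthonormal. Averaging over
independent random signs and using Khintchine's inequality,
\[
\|fG\|_{\cH}^2=\mathbb E\Big\|L\sum\pm g_j\Big\|_2^2
\le\|L\|^2\Big(\mathbb E\Big\|\sum\pm g_j\Big\|_q^q\Big)^{2/q}
\lesssim\|L\|^2\|AG\|_{L^q_xL^2_y}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\kappa>\kappa_0$ with $\beta\kappa<1$, and let $V=v_N/N$. Then
$\hat V(k)=N^{-1}\hat v(k/N^\beta)$, so
\[
[V]\lesssim N^{-1}\max(1,N^{\beta\kappa})\to0\qquad(N\to\infty).
\]
Hence Theorem~\ref{linear} applies for $N\ge N_0$. By that theorem and
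Lemma~\ref{gamma}, it remains to bound $cF_\Lambda$ and $cF_\Gamma$ in $L^1_t\cH$,
and $cF_\phi$ in $L^1_tH^\alpha$.

By H\"older's inequality, the $L^\infty_tL^2_x$ and $L^2_tL^6_x$ norms together
control the $L^p_tL^q_x$ norm. So Lemma~\ref{prod} and H\"older's inequality in
$t$ give
\begin{equation}\label{bil}
\begin{aligned}
\|cfG\|_{L^1_t\cH}&\lesssim T^\epsilon\|cf\|_{L^2_tY}\|cAG\|_{\cS},\\
\|cfg\|_{L^1_tH^\alpha}&\lesssim T^\epsilon\|cf\|_{L^2_tY}N_T(g).
\end{aligned}
\end{equation}
In the first line $f$ may be a function of $(t,x)$ or, by symmetry, of $(t,y)$.
Lemma~\ref{prod} and the definition of $\cS$ also give
\begin{equation}\label{phi}
\|c|\phi|^2\|_{L^2_tY}+\|cA(\phi\otimes\phi)\|_{\cS}
+\|cA(\phi\otimes\bar\phi)\|_{\cS}\lesssim N_T(\phi)^2 .
\end{equation}

In the terms containing $v_N(x-z)$ substitute $z=x+w$. In those containing
$v_N(y-z)$ substitute $z=y+w$. Each term becomes an integral, against
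$v_N(-w)\,dw$, of a product as in \eqref{bil}. For example,
$\Lambda(x,z)\Gamma(z,y)$ becomes
\[
\Lambda^w(x)\,\Gamma(x+w,y)\qquad\text{or}\qquad
\Gamma^{-w}(y+w)\,\Lambda(x,y+w),
\]
respectively. Spatial translations and complex conjugation preserve the norms in
\eqref{bil}. Up to these operations, the following table lists all the pairs of
factors that occur. The superscript $*$ stands for $0$, $w$ or $-w$.
\[
\begin{array}{llll}
F_\Lambda:\quad&(\Gamma^*,\Lambda),\quad&(\Lambda^*,\Gamma),\quad
 &(|\phi|^2,\phi\otimes\phi);\\[2pt]
F_\Gamma:&(\Gamma^*,\Gamma),&(\Lambda^*,\Lambda),
 &(|\phi|^2,\phi\otimes\bar\phi);\\[2pt]
F_\phi:&(\Gamma^*,\phi),&(\Lambda^*,\phi),&(|\phi|^2,\phi).
\end{array}
\]
By definition, $\|c\Gamma^*\|_{L^2_tY}\le\dot N_T(\Gamma)$ and
$\|c\Lambda^*\|_{L^2_tY}\le N_T(\Lambda)$. Also $\|v_N\|_1=\|v\|_1$. Therefore
\eqref{bil} and \eqref{phi} give
\begin{align*}
\|cF_\Lambda\|_{L^1_t\cH}&\lesssim
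 T^\epsilon\big(N_T(\Lambda)\dot N_T(\Gamma)+N_T(\phi)^4\big),\\
\|cF_\Gamma\|_{L^1_t\cH}&\lesssim
 T^\epsilon\big(N_T(\Lambda)^2+\dot N_T(\Gamma)^2+N_T(\phi)^4\big),\\
\|cF_\phi\|_{L^1_tH^\alpha}&\lesssim
 T^\epsilon\big(N_T(\Lambda)+\dot N_T(\Gamma)+N_T(\phi)^2\big)N_T(\phi).
\end{align*}
This proves the theorem.
\end{proof}

\begin{remark}
The nonlinear terms are sums of real-multilinear expressions, so the same
estimates apply to differences. For $N\ge N_0$, the contraction principle
therefore gives a solution on an interval $[0,T_0]$, where $T_0$ depends on the
size of the data but not on $N$. As in \cite[Corollary 3.4]{GM}, it satisfies
\[
N_{T_0}(\Lambda)+\dot N_{T_0}(\Gamma)+N_{T_0}(\phi)\lesssim
\|\Lambda(0)\|_{\cH}+\|\Gamma(0)\|_{\cH}+\|\phi(0)\|_{H^\alpha}.
\]
\end{remark}

\end{document}
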